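# Spatial targeting of forest pest subsidies: a sharp criterion on the dispersal tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pest treatment subsidies are often designed with models in which every tree interacts with every other. We determine when a municipality loses by following such models. We study preventive treatment of a large, dense forest with stochastic spread, rare introductions and privately informed owners. The best flat subsidy achieves exactly the well-mixed optimum, for every dispersal kernel $\varphi$ in a class that includes the usual ones. Whether any policy can do better depends only on $\int_1^\infty r^{-3}\varphi(r)^{-1/2}\,dr$. If this integral converges, no spatial pattern or allocation mechanism improves on the flat subsidy. If it diverges, free treatment in a zone containing an arbitrarily small share of the trees protects the whole forest. For tails lighter than $r^{-\alpha}$ with $\alpha>4$, the optimal loss at introduction probability $\eta$ is $\eta^{1/3}$, up to logarithmic factors.

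---

A city that wants to keep its trees through a pest invasion depends on many private owners, each of whom gains only part of the benefit of treatment. Tilman and Haight (2024) derived subsidies for this setting and evaluated them in a compartmental model of emerald ash borer. They point out that their assumption of complete mixing fails over large areas. The difference could be substantial. In a well-mixed forest with reproduction number $R$, preventing an outbreak requires protecting a fraction $1-1/R$ of the trees. A manager with a map can instead treat barriers and leave the enclosed land alone, provided that the pest does not jump them.

Earlier work supports both views. Barrier zones and spatial coordination have been studied extensively in bioeconomic models (Sharov and Liebhold, 1998; Epanchin-Niell and Wilen, 2012, 2015). When spread is confined to nearest neighbors on a grid, thin firebreaks are very efficient (Carlson and Doyle, 1999), and selfish equilibria can be far worse than the optimum (Moscibroda et al., 2006; see also Aspnes et al., 2006; DiCicco et al., 2023). In deterministic models with equal contact rates and a positive definite kernel, by contrast, uniform vaccination minimizes the reproduction number (Delmas et al., 2021). Neither result covers a stochastic pest that can travel any distance. The kernel's tail is known to govern invasion speed (Kot et al., 1996) and connectivity in long-range percolation (Newman and Schulman, 1986), but we know of no earlier criterion for when treatment of a vanishing share of hosts suffices.

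We ask three questions. What can a flat subsidy achieve in a spatial forest? When can any other policy do better? And how small can the loss then be?

We find that one integral of the dispersal kernel separates two regimes. In one, the well-mixed prescription is optimal among all preventive policies. In the other, its loss exceeds the optimum by an unbounded factor, and no flat subsidy closes the gap. The boundary lies at tails of order $r^{-4}(\log r)^2$. Complete proofs are in the Supplementary Material.

## Pest spread in a spatial ownership mosaic

**Landscape.** Trees occupy the points of $M^{-1}\mathbb Z^2$ in the square $[0,n)^2$, so there are $M^2$ trees per unit area. The unit of length is the scale of dispersal.

**Dispersal.** The kernel $\varphi(x)=\varphi(|x|)$ is a continuous, strictly positive, radially nonincreasing probability density on $\mathbb R^2$. We assume that it is positive definite. We also assume that for large $r$ it agrees, up to constant factors, with a function $\tilde\varphi$ for which $r^3\tilde\varphi(r)$ and $r^4\tilde\varphi(r)$ are monotone. The Gaussian, exponential and stretched exponential kernels qualify, as does $(1+r^2)^{-\nu}$ for $\nu>1$.

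Fix $R>1$. An infested tree $x$ is infectious for a fixed period and then dies. During that period it exposes each other tree $y$ independently with probability

$$p_{xy}=1-\exp\!\big(-R\varphi(x-y)/M^2\big).$$

Each tree is also exposed from outside the landscape, independently, with probability $\eta>0$.

**Treatment and risk.** A *policy* treats each tree $x$ independently with probability $q_x$ before the outbreak. Treatment protects a tree with probability $\epsilon<1$, and we assume $R(1-\epsilon)<1$. Thus $x$ is susceptible with probability $s_x=1-\epsilon q_x$.

We use the standard percolation description of the outcome. Independently, *link* each pair of trees with probability $p_{xy}$ and *mark* each tree with probability $\eta$. A *cluster* is a connected component of susceptible trees. A tree dies exactly when its cluster contains a mark. The *risk* $h_x$ is the probability that $x$ dies given that it is susceptible. It does not depend on $q_x$.

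**Objective function.** Let $v$ be the expected fraction of trees treated and $z$ the expected fraction that die. The social loss per tree is

$$\ell=cv+\Delta z,$$

where $c$ is the cost of treatment, whoever pays it, and $\Delta$ is the social value of avoiding a death.

An auction, a bonus scheme or any other mechanism that allocates treatment before the outbreak produces a random set of treated trees. Its outcome $(v,z)$ is an average of outcomes of policies, so our lower bounds for all policies apply to it too.

Define

$$v_0=\frac{1-1/R}{\epsilon},\qquad z_0=1-e^{-Rz_0}>0,\qquad \ell_0=\min\{cv_0,\ \Delta z_0\}.$$

Here $v_0$ is the well-mixed herd immunity coverage and $z_0$ is mortality without treatment. The well-mixed optimum $\ell_0$ is the cheaper of these two options.

**Game equilibrium.** Each private tree has its own owner, whose value $\Delta_o$ of avoiding its death is private information. Values are independent, with a common continuous distribution on $[a,b]$, where $0<a<b\le\Delta$. Under a *flat subsidy* $\sigma\in[0,c]$, an equilibrium satisfies

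$$q_x=\Pr\big(\epsilon h_x\Delta_o\ge c-\sigma\big)\tag{1}$$

at every private tree. Equilibria exist by Brouwer's theorem.

Public trees form a fixed periodic subset of $\mathbb Z^2$, scaled by $1/M$, with share $f<\min\{v_0,1-v_0\}$. The municipality may treat them in any pattern. Further public trees that are treated by rule (1) can be counted as private.

**Main result.** Let $\ell_{\rm opt}$ be the least loss over all policies. Let $\ell_{\rm flat}$ be the infimum over all flat subsidies, all treatments of public trees and all resulting equilibria. Put

$$I(\varphi)=\int_1^\infty\frac{dr}{r^3\sqrt{\varphi(r)}}.$$

**Theorem 1.** *Let $n\to\infty$, then $\eta\to0$, then $M\to\infty$, taking upper or lower limits at each stage. Then*

$$\ell_{\rm flat}\to\ell_0,\qquad 
\ell_{\rm opt}\to\begin{cases}\ell_0&\text{if }I(\varphi)<\infty,\\ 0&\text{if }I(\varphi)=\infty.\end{cases}$$

*In particular, a flat subsidy is asymptotically optimal if and only if $I(\varphi)<\infty$.*

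The integral diverges for every kernel with finite variance. For $\varphi(r)\asymp r^{-\alpha}$ it diverges exactly when $\alpha\ge4$. For $\varphi(r)\asymp r^{-4}(\log r)^\beta$ it diverges exactly when $\beta\le2$.

Theorem 1 follows from Theorems 2–4 below. Their lower bounds take the form

$$\frac{v}{v_0}+\frac{z}{z_0}\ge1-\delta.\tag{2}$$

This inequality does not involve prices, and it implies $\ell\ge(1-\delta)\ell_0$.

## Flat subsidies for private trees

**Theorem 2.** *Let $\delta>0$.*

*(a) If $M$ is large, $\eta\le1/M$, and $n$ is large in terms of $M$ and $\eta$, then (2) holds in every equilibrium of every flat subsidy, however the public trees are treated.*

*(b) There are a flat subsidy and a rule for public trees under which every equilibrium has loss at most $\ell_0+\delta$ in the limit of Theorem 1.*

The obstacle is that the inside of an effective barrier is safe. Its owners will not pay for treatment at a price that the more exposed owners outside refuse.

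Part (a) uses only that trees below some risk threshold are untreated and trees above a fixed multiple of it are treated. It therefore also applies to a municipality that directly treats the trees at highest risk.

## Treatment zones

A *zone* is a periodic set of trees. Its policy treats the trees in the zone and no others.

**Theorem 3.** *Fix $M$ sufficiently large, and let $n\to\infty$.*

*(a) If $I(\varphi)=\infty$, then for every $\delta>0$ there are a zone with $v\le\delta$ and a constant $\chi$ such that $h_x\le\chi\eta$ for all $x$ and $\eta$.*

*(b) If $\varphi(r)=O(r^{-\alpha})$ for some $\alpha>4$, then for small $\eta$ there is a zone with $v\le\eta^{1/3}(\log(1/\eta))^C$ and $h_x\le C\eta^{1/3}$ for all $x$.*

*(c) For every kernel and small $\eta$, every policy has $\ell\ge\eta^{1/3}/C$.*

*The constants $C$ do not depend on $\eta$.*

These zones can be implemented without knowing any owner's value. The municipality offers free treatment inside the zone and no subsidy outside it. Owners inside accept, because $h_x\ge\eta>0$. Owners outside then have $\epsilon h_xb<c$ for small $\eta$, and decline. The zone is therefore the unique equilibrium.

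The zone in (a) is the space left between untreated discs of many different sizes. The zone in (b) consists of wide barriers that are themselves grids of narrower barriers. The exponent $1/3$ is the one known for nearest-neighbor spread, and (b) shows that it persists for every power tail with $\alpha>4$.

For heavier tails, no design helps.

**Theorem 4.** *Suppose $I(\varphi)<\infty$, and let $\delta>0$. If $M$ is large, $\eta>0$, and $n$ is large in terms of $M$ and $\eta$, then every policy satisfies (2).*

## Emerald ash borer case study

Tilman and Haight use $R=10/3$, $\epsilon=0.97$, $c=250$, $\Delta=1150$ and $[a,b]=[675,1100]$. Applied to a single treatment period, these give $v_0\approx0.72$, $z_0\approx0.96$ and $\ell_0\approx\$180$ per tree. By Theorem 2, a flat subsidy that prevents an outbreak must lead to treatment of about 72% of ash. This holds even if the municipality has full discretion over an interspersed 27% of the trees.

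Local spread of this pest has been described by exponential kernels, with longer jumps attributed to human transport (Muirhead et al., 2006). For an exponential kernel, Theorem 3 reduces the required coverage toward zero as introductions become rare. If transport instead produces a tail $r^{-\alpha}$ with $\alpha<4$, Theorem 4 shows that 72% cannot be improved in a dense forest. Measures that thin the tail, such as firewood restrictions, can therefore change which subsidy design is best.

## Discussion

Complete mixing predicts the best flat subsidy correctly even in a large landscape with local dispersal. It can still miss nearly all of the available savings, which require different prices for owners who face similar risks.

Our model has limits. Treatment is preventive, and the lower bounds do not cover policies that respond to detected infestations. Hosts lie on a lattice and have a fixed infectious period. The results are asymptotic, and near the boundary of the criterion the zones involve very large length scales. We have not determined the logarithmic factor between Theorem 3(b) and 3(c).

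# Supplementary Material

## 1 Introduction

The letter $C$ denotes constants that may change from line to line. In Sections 2–4, $o(1)$ refers to $M\to\infty$ with the named constants fixed, and is uniform in the policy, $\eta$ and $n$.

Let $R_M=\sum_{y\in M^{-1}\mathbb Z^2\setminus\{0\}}R\varphi(y)/M^2$, so that $R_M\to R$. Fix $R'>R$ with $(1-\epsilon)R'<1$, and take $M$ large enough that $R_M\le R'$.

A susceptible tree $x$ dies only if it is marked, or is linked to a tree that dies when $x$ is deleted. Hence

$$h_x\le\eta+\sum_yp_{xy}s_yh_y.\tag{S1}$$

We use three standard inequalities for independent variables. The first two are in Grimmett (1999, Chapter 2).

- **Harris:** increasing functions are positively correlated.
- **BK:** the probability that increasing events occur on disjoint sets of variables is at most the product of their probabilities.
- **Efron–Stein:** a variance is at most half the sum of the mean squared changes caused by resampling one variable.

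We also use a special case of Bollobás et al. (2007, Theorems 3.1, 6.1 and 9.1, and Remark 2.4). Consider random sets of $O(M^2)$ points in a fixed square, linked with probabilities $p_{xy}$. Suppose their counting measures, divided by $M^2$, converge weakly in probability to a nonzero measure $\mu$. Define

$$Tg(x)=R\int\varphi(x-y)g(y)\,d\mu(y)\quad\text{on }L^2(\mu).$$

Let $N(x)$ be the total size of the branching process started at $x$ in which a particle at $x'$ has Poisson offspring with intensity $R\varphi(x'-y)\,d\mu(y)$. Then:

- The function $\rho(x)=\Pr(N(x)=\infty)$ is the maximal solution of $\rho=1-e^{-T\rho}$. It vanishes if and only if $\|T\|\le1$.
- The size of the largest component, divided by $M^2$, tends in probability to $\int\rho\,d\mu$.
- The number of points in components of size at least $k$, divided by $M^2$, tends in probability to $\int\Pr(N(x)\ge k)\,d\mu$.

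## 2 Outbreaks within a square

Tile the landscape by squares of integer side $A$. For such a square $Q$, write $|Q|=A^2M^2$ and let $v_Q$ be its expected treated fraction. In the forest restricted to $Q$, let $K(Q)$ be the largest cluster, with ties broken by a fixed rule. Let $X_k(Q)$ count the trees in clusters of size at least $k$. Put

$$e_A=A^{-2}\int_Q\int_{\mathbb R^2\setminus Q}\varphi(x-y)\,dy\,dx,$$

which tends to zero as $A\to\infty$.

**Lemma 1.** *(i) For every policy,*

$$\frac{v_Q}{v_0}+\frac{E|K(Q)|}{z_0|Q|}\ge1-\frac{2e_A}{1-1/R}-o(1).$$

*(ii) Let $\delta>0$, $k=\lceil32/\delta^3\rceil$ and $\delta'=\delta^3/(64R\varphi(0))$. If $EX_k(Q)\ge\delta|Q|$, then $|K(Q)|\ge\delta'M^2$ with probability $1-o(1)$.*

*Proof.* By compactness, it suffices to consider sequences of policies for which $M^{-2}\sum_{x\in Q}s_x\delta_x$ converges weakly to $\mu=s(x)\,dx$, where $1-\epsilon\le s\le1$. The cited theorem then applies to the susceptible trees. All the normalized counts are bounded, so their expectations converge too.

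(i) Put $\lambda=T\rho$. Let $w=s\rho/\lambda$ if $\rho\not\equiv0$, and $w=s$ otherwise. Set $w=0$ outside $Q$, and note that $w\le1$.

The operator $g\mapsto R\varphi*(wg)$ on $L^2(w\,dx)$ has norm at most 1. In the first case this is because $\lambda$ is a positive eigenfunction with eigenvalue 1. In the second case it is because $\|T\|\le1$. Testing with the constant function gives $R\langle w,\varphi*w\rangle\le\int w$, where the inner product is for Lebesgue measure.

Let bars denote averages over $Q$. Since $\varphi$ is positive definite, the Cauchy–Schwarz inequality gives

$$A^4(\bar w-e_A)_+^2\le\langle w,\varphi*1_Q\rangle^2\le\langle w,\varphi*w\rangle\,\langle1_Q,\varphi*1_Q\rangle\le A^4\bar w/R.$$

Thus $\bar w\le1/R+2e_A$.

When $\rho\not\equiv0$, we have $s-w=s\rho H(\lambda)$, where $H(\lambda)=(1-e^{-\lambda})^{-1}-\lambda^{-1}$ is increasing. From $\sup\rho\le1-e^{-R\sup\rho}$ we get $\rho\le z_0$, and so $\lambda\le Rz_0$. Since $H(Rz_0)=(1-1/R)/z_0$, in both cases

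$$\bar s\le\frac1R+2e_A+\frac{1-1/R}{z_0}\,\overline{s\rho}.$$

Substituting $\bar s=1-\epsilon\lim v_Q$ proves (i).

(ii) The function $u(x)=1-Ee^{-N(x)/k}$ satisfies $u=1-e^{-1/k-Tu}$ and $u\ge\frac12\Pr(N\ge k)$. So $\int u\,d\mu\ge\delta A^2/2$, and Hölder's inequality gives $\int u^3d\mu\ge\delta^3A^2/8$.

Multiply the inequality $u+u^2/2\le1/k+Tu$ by $u$ and integrate:

$$\int uTu\,d\mu\ge\int u^2d\mu+\frac{\delta^3A^2}{16}-\frac{A^2}{k}\ge\Big(1+\frac{\delta^3}{32}\Big)\int u^2d\mu.$$

Thus $\lambda_1=\|T\|\ge1+\delta^3/32$.

Let $\psi\ge0$ be a corresponding continuous eigenfunction with maximum 1, and put $g=(1-1/\lambda_1)\psi$. Then $1-e^{-Tg}\ge\lambda_1g/(1+\lambda_1g)\ge g$, so $\rho\ge g$. Also $\lambda_1=\max T\psi\le R\varphi(0)\int\psi\,d\mu$. Hence

$$\int\rho\,d\mu\ge\frac{\lambda_1-1}{R\varphi(0)}\ge2\delta'.\qquad\square$$

We next join neighboring squares, as in Penrose (1993). Call $Q$ *large* if $|K(Q)|\ge\delta'M^2$. Two squares that share a side are *joined* if both are large and there is a link between their largest clusters. A *chain* is a sequence of successively joined squares.

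**Lemma 2.** *Consider a rectangle of squares whose numbers of rows and columns differ by at most one. Suppose each square is large with probability $1-o(1)$. Then each of the following has probability $1-o(1)$, uniformly in the size of the rectangle.*

*(i) Two given squares are connected by a chain within the rectangle.*

*(ii) If the rectangle is $m\times m$ with $m\ge2$, there are at least $m/2$ disjoint left–right chains and at least $m/2$ disjoint top–bottom chains.*

*Proof.* Given that two adjacent squares are large, they fail to be joined with probability at most $\exp(-R\varphi(3A)\delta'^2M^2)$. So each pair is unjoined with probability at most some $\zeta=o(1)$. Pairs with no square in common are independent.

If (i) fails, the two squares are separated by a minimal cut of unjoined pairs. Such a cut is a dual path or circuit. Because the rectangle is nearly square, a cut of length $j$ passes within $Cj$ squares of one of the two. There are therefore at most $Cj^23^j$ such cuts, and each contains at least $j/7$ disjoint pairs. The failure probability is at most $\sum_{j\ge1}Cj^23^j\zeta^{j/7}=o(1)$.

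For (ii), call a square bad if it is not joined to all its neighbors in the rectangle. Suppose there are fewer than $m/2$ disjoint crossings in one direction. By Menger's theorem and planar duality, some self-avoiding transverse path, with diagonal steps allowed, has length $j\ge m$ and at least $j/2$ bad squares. Squares at least three apart are bad independently. The failure probability is at most $2m\sum_{j\ge m}16^j(4\zeta)^{j/18}=o(1)$. $\square$

## 3 Heavy-tailed dispersal: proof of Theorem 4

We merge clusters over dyadic scales. Such arguments go back to Newman and Schulman (1986). For the homogeneous hierarchical lattice, Dawson and Gorostiza (2013) obtained a sufficient condition for percolation with the analogous logarithmic exponent.

Fix $A$ with $e_A$ small. A level-$j$ square has side $A_j=2^jA$ and contains $N_j=A_j^2M^2$ trees. We give each one a connected *core*. At level 0 the core is $K(Q)$. At level $j+1$, take the largest of the four level-$j$ cores, and add each of the other three that has a direct link to it.

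Links between the four subsquares are independent of their cores. A core of size $gN_j$ is therefore discarded with conditional probability at most $e^{-\Theta_jg^2}$, where

$$\Theta_j=RM^2A_j^4\,\varphi(4A_j).$$

Since $ge^{-\Theta g^2}\le\Theta^{-1/2}$, the expected density lost over all levels is at most

$$\sum_j\Theta_j^{-1/2}\le\frac1M\sum_j\frac1{A_j^2\sqrt{\varphi(4A_j)}}\le\frac{C\,I(\varphi)}{M}.$$

The last step compares the $j$th term with the integral over $[4A_j,8A_j]$.

A core of size $t$ has no mark with probability at most $e^{-\eta t}$, and $te^{-\eta t}\le1/\eta$. So in each level-$j$ square, the expected fraction of trees that die is at least

$$\operatorname*{avg}_Q\frac{E|K(Q)|}{|Q|}-\frac{C\,I(\varphi)}{M}-\frac1{\eta N_j}.$$

Choose $M$ large, then $j$ large, then $n$ so large that level-$j$ squares cover almost all of the landscape. Lemma 1(i) gives (2). $\square$

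## 4 Flat subsidies: proof of Theorem 2

### 4.1 A uniform bound on risk

Put $\tau=(c-\sigma)/(\epsilon b)$. By (1), a private tree has $q_x=0$ if $h_x<\tau$, and $q_x=1$ if $h_x>b\tau/a$. If $\eta>b\tau/a$, all private trees are treated. Then $v>v_0$ for large $n$, because $1-f>v_0$, and (2) holds. We may therefore assume $\eta\le b\tau/a$.

Let $h^*=\max_xh_x$. Each private tree has $s_yh_y\le b\tau/a+(1-\epsilon)h^*$. The public trees contribute at most $Rf+o(1)$ to $\sum_yp_{xy}$, and the private trees at most $R(1-f)+o(1)$. So (S1) gives

$$h^*\le\eta+R'b\tau/a+\big[R\big(1-\epsilon(1-f)\big)+o(1)\big]h^*.$$

The coefficient $R(1-\epsilon(1-f))$ is less than 1, again because $1-f>v_0$. Hence

$$h^*\le C_1\tau,\tag{S2}$$

where $C_1$ depends only on $R$, $R'$, $\epsilon$, $f$ and $b/a$.

### 4.2 Choice of constants

We first note that

$$\operatorname{Var}X_k(Q)\le C_2k^2|Q|,\tag{S3}$$

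where $C_2$ depends only on $R'$. Resampling a link changes it with probability at most $2p_{xy}$, and then changes $X_k$ by at most $2k$. Changing the susceptibility of a tree with $d$ links changes $X_k$ by at most $1+kd$, and $Ed^2\le R'+R'^2$. The Efron–Stein inequality gives (S3).

Fix $\delta\in(0,1)$ and put

$$c_1=\frac{(1-\epsilon)(v_0-f)}2,\qquad
\delta_1=\min\Big\{\frac\delta2,\ \frac{z_0(v_0-f)}8,\ \frac{\delta c_1}{16C_1}\Big\}.$$

Take $k$ and $\delta'$ from Lemma 1(ii) applied to $\delta_1$, and put $C_3=k+C_2k^2/\delta_1^2$. Then choose $A$ so large that

$$\frac{2e_A}{1-1/R}\le\min\Big\{\delta,\frac{v_0-f}8\Big\},\qquad C_3C_1Re_A\le\frac{\delta c_1}8.$$

Call a square *hot* if $EX_k(Q)\ge\delta_1|Q|$. A hot square is large with probability $1-o(1)$.

If every square has $E|K(Q)|\le\delta|Q|$, Lemma 1(i) already gives (2) with $C\delta$ in place of $\delta$. Otherwise, some square $Q_0$ has $E|K(Q_0)|>\delta|Q_0|$. It is hot, since $X_k\ge|K|-k$. It also contains a tree $y_0$ with $\Pr(y_0\in K(Q_0))\ge\delta$.

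Let $\mathcal D$ be the event that $y_0$ dies. By (S2),

$$C_1\tau\ge\Pr(\mathcal D)\ge\frac\delta2\big(1-e^{-\eta\delta'M^2}\big).$$

Since $\eta\le1/M$, it follows that $\eta/\tau=o(1)$.

### 4.3 Every square is hot

Let $W$ be a rectangle as in Lemma 2 that contains $Q_0$ and consists of hot squares. Let $U$ be a square outside $W$ that shares a side with a square $Q'\subset W$. We show that $U$ is hot. Adding rows and columns alternately then shows that every square is hot.

Let $\Gamma$ be the cluster of $y_0$ in the forest restricted to $W$, taken to be empty if $y_0$ is not susceptible. Define the increasing event

$$\mathcal A=\{|\Gamma\cap Q'|\ge\delta'M^2\}.$$

Lemma 2(i) gives $\Pr(\mathcal A)\ge\delta/2$. Let $Y$ count the trees of $U$ that die. Suppose that $U$ is not hot. We bound $E[Y;\mathcal A]$ from both sides.

**Lower bound.** Since $|K|\le X_k+k$, Lemma 1(i) gives $v_U\ge v_0-(v_0-f)/4-o(1)$. The public share of $U$ is $f+o(1)$. So at least $(v_0-f)|U|/2$ private trees of $U$ have $q_x>0$. Each of these has $h_x\ge\tau$, and so dies with probability at least $(1-\epsilon)\tau$. By Harris's inequality,

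$$E[Y;\mathcal A]\ge\frac{\delta c_1}2\,\tau|U|.\tag{S4}$$

**Deaths when $y_0$ survives.** Reveal all variables except the links between $\Gamma$ and $U$. Since $\Gamma$ is determined inside $W$, the hidden links keep their original independent laws. The number $Y'$ of trees in $U$ that die when $\Gamma$ is deleted is now known.

The conditional probability that none of these $Y'$ trees is linked to $\Gamma$ can be written $e^{-J}$. On $\mathcal A$ we have $J\ge c_2Y'$, where $c_2=R\delta'\varphi(3A)$. If such a link exists, then $y_0$ dies. If $y_0$ survives, then $Y=Y'$. Using $Je^{-J}\le1-e^{-J}$,

$$E[Y;\mathcal A\setminus\mathcal D]\le\frac{E[Je^{-J};\mathcal A]}{c_2}\le\frac{\Pr(\mathcal D)}{c_2}\le\frac{C_1\tau}{c_2}=o(1)\,\tau|U|.\tag{S5}$$

**Deaths when $y_0$ dies.** Let $\Xi$ count the trees $x\in U$ that are marked, or are linked to a tree outside $U$ that dies when $x$ is deleted. By (S2),

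$$E\Xi\le\eta|U|+C_1\tau\sum_{x\in U,\,y\notin U}p_{xy}\le\big(C_1Re_A+o(1)\big)\tau|U|.$$

Consider a cluster of the forest restricted to $U$ whose trees die. Follow a path from a mark to this cluster. The first tree of the cluster on that path is counted by $\Xi$. Therefore $Y\le X_k(U)+k\Xi$.

Let $\mathcal E$ be the event that some tree of $U$ is marked, or is linked to an outside tree that dies when all of $U$ is deleted. Then $Y=0$ off $\mathcal E$, and $\Pr(\mathcal E)\le E\Xi$. Moreover, $\mathcal E$ is independent of $X_k(U)$. Thus

$$E[Y;\mathcal D]\le kE\Xi+2\delta_1|U|\Pr(\mathcal D)+|U|\Pr\big(X_k(U)>2\delta_1|U|\big)\,E\Xi.$$

Because $U$ is not hot, (S3) and Chebyshev's inequality bound the last probability by $C_2k^2/(\delta_1^2|U|)$. So

$$E[Y;\mathcal D]\le C_3E\Xi+2\delta_1C_1\tau|U|\le\Big(\frac{\delta c_1}4+o(1)\Big)\tau|U|.$$

Together with (S5), this contradicts (S4) for large $M$. Hence $U$ is hot.

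### 4.4 Synthesis

Apply Lemma 2(i) to the whole landscape. By Markov's inequality, a given square is connected by chains to at least half of all squares with probability $1-o(1)$. Its largest cluster then belongs to a cluster of at least $\lfloor n/A\rfloor^2/2$ trees, which contains a mark with probability tending to 1 as $n\to\infty$. For large $n$, therefore,

$$z\ge\operatorname*{avg}_Q\frac{E|K(Q)|}{|Q|}-\delta-o(1).$$

Lemma 1(i) gives (2) with $C\delta$ in place of $\delta$. This proves part (a).

### 4.5 Attaining the well-mixed optimum

Suppose first that $cv_0\le\Delta z_0$. Choose $\sigma$ so that $\tau>0$ is small, and apply rule (1) to public trees as well. For small $\eta$, the bound (S2) with $f=0$ gives $z\le C_1\tau$.

Now $s_x$ is a nonincreasing function of $h_x$. Writing bars for averages over all trees, Chebyshev's sum inequality gives $\overline{sh}\le\bar s\,\bar h$. Averaging (S1) gives $\bar h\le\eta+R_M\bar s\,\bar h$. Also $\bar h\ge v\tau$. So either $v\le v_0$, or

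$$R_M(1-\epsilon v)\ge1-\frac{\eta}{v_0\tau}.$$

The limiting loss is at most $cv_0+\Delta C_1\tau$, and $\tau$ can be made arbitrarily small.

Suppose instead that $\Delta z_0<cv_0$. Offer no subsidy and treat no public tree. Every cluster is dominated by a Galton–Watson process with Poisson($R_M$) offspring, so $h^*$ is at most $z_0$ in the limit. Since $\epsilon bz_0\le\epsilon\Delta z_0<c$, no owner treats. The limiting loss is at most $\Delta z_0$. $\square$

## 5 Treatment zones: proof of Theorem 3

Here $M$ is fixed, and constants may depend on it. For (a) and (b), we rescale the trees to $\mathbb Z^2$ and work in the infinite forest, which can only enlarge clusters. We use the bound

$$h_x\le\eta\,E\big[\text{size of the cluster of }x\mid x\text{ susceptible}\big].$$

### 5.1 Transmission through treated land

Let $p^{*m}$ be the $m$th convolution power of $p$, and put

$$G(x,y)=\sum_{m\ge1}(1-\epsilon)^{m-1}p^{*m}(x,y).$$

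This bounds the expected number of self-avoiding linked paths from $x$ to $y$ whose interior trees are treated but susceptible. With $\varrho=(1-\epsilon)R'<1$, we have $\sum_yG(x,y)\le R'/(1-\varrho)$.

A walk of $m$ steps from $x$ to $y$ has a step of length at least $|x-y|/m$. Summing over the position of that step and over the other increments gives

$$G(x,y)\le\sum_{m\ge1}m\varrho^{m-1}\sup_{|w|\ge|x-y|/m}p_{0w}.\tag{S6}$$

### 5.2 Untreated discs: part (a)

There is a nondecreasing function $\kappa:(0,\infty)\to[1,\infty)$ such that $\kappa(r)/r$ is nonincreasing,

$$p_{xy}\le\frac{\kappa(|x-y|)}{|x-y|^4},\qquad\text{and}\qquad\int_1^\infty\frac{dr}{r\sqrt{\kappa(r)}}=\infty.$$

Indeed, $r^3\tilde\varphi$ must be nonincreasing, since otherwise $I(\varphi)<\infty$. If $r^4\tilde\varphi$ is nonincreasing, take $\kappa$ constant. Otherwise take $\kappa(r)=Ct^4\tilde\varphi(t)$, where $t=\max\{r/M,r_0\}$ and $r_0$ is large. By (S6),

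$$G(x,y)\le C\kappa(|x-y|)/|x-y|^4.$$

**Construction.** Fix $\delta<1/10$. We choose in turn a large integer $B$, a small $\theta<1/10$, and generations $k_0\le k\le k_1$. Put

$$D_k=B^k,\qquad\kappa_k=\kappa(D_k),\qquad r_k=\theta D_k\kappa_k^{-1/4},\qquad t_{jk}=D_j(D_k/D_j)^{1/10}\quad(j\ge k).$$

Then $r_k\le D_k\le t_{jk}\le D_j$. Since $r_k\to\infty$, we may choose $k_0$ so that all the radii are at least 1.

Generation $k$ consists of discs of radius $r_k$ centered on a uniformly shifted copy of $D_k\mathbb Z^2$. The shifts are independent. *Keep* a generation-$k$ disc if its center is at distance at least $(1+\delta)r_j+2t_{jk}$ from every center of every generation $j>k$. The zone consists of all trees outside the kept discs.

**The zone is sparse.** Fix a tree, and let $d_j$ be its distance to the nearest center of generation $j$. These distances are independent. Call $j$ a *hit* if $d_j\le(1+\delta)r_j$. A hit has probability at least $\pi\theta^2\kappa_j^{-1/2}$, and $\sum_j\kappa_j^{-1/2}=\infty$. So for large $k_1$ there is a hit with probability at least $1-\delta$.

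Condition on the largest hit being $k$. The tree then lies in a generation-$k$ disc with probability $(1+\delta)^{-2}\ge1-2\delta$. That disc is kept unless $d_j<(1+\delta)r_j+3t_{jk}$ for some $j>k$. Given that $j$ is not a hit, this event has probability at most $Ct_{jk}/D_j=CB^{-(j-k)/10}$, with $C$ absolute. For large $B$, these probabilities sum to at most $\delta$.

Each tree is thus in the zone with probability at most $4\delta$. The zone has period $D_{k_1}$, so some choice of shifts gives it density at most $4\delta$. Fix that choice.

**The discs interact weakly.** Let $\Omega,\Omega'$ be distinct kept discs of generations $k\le j$, with centers at distance $d$. Then $d\ge t_{jk}$ and $d\ge(1+\delta)(r_j+r_k)$, so the gap between the discs is at least $\delta d/2$. Summing $G$ over their trees gives

$$G(\Omega,\Omega')\le Cr_j^2r_k^2\,\frac{\kappa(d)}{d^4}=C\theta^4\frac{D_j^2D_k^2}{\sqrt{\kappa_j\kappa_k}}\,\frac{\kappa(d)}{d^4}.$$

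Here and below, $C$ may depend on $\delta$ and $B$, but not on $\theta$, $k_0$ or $k_1$.

Consider the points of a grid of spacing $D$ that lie at distance $d\ge t$ from a given point. Summing over dyadic annuli and using $\kappa(d)\le\kappa(t)d/t$ gives

$$\sum\frac{\kappa(d)}{d^4}\le C\kappa(t)\big(t^{-4}+t^{-2}D^{-2}\big).$$

Apply this with $t=t_{jk}$. Put $\omega=D_j/D_k$, and note that $\kappa(t)\le\kappa_j\le\omega\kappa_k$. We obtain two bounds:

- From one generation-$k$ disc, the sum of $G$ over generation-$j$ discs is at most $C\theta^4\omega^{1/2}D_j^2D_k^2t^{-4}=C\theta^4\omega^{-11/10}$.
- From one generation-$j$ disc, the sum of $G$ over generation-$k$ discs is at most $C\theta^4\omega^{1/2}D_j^2t^{-2}=C\theta^4\omega^{7/10}$.

Give each generation-$k$ disc the weight $D(\Omega)=D_k$. After multiplication by the ratio of weights, the two bounds become $C\theta^4\omega^{-1/10}$ and $C\theta^4\omega^{-3/10}$. Both are summable over generations. For small $\theta$, therefore,

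$$\sum_{\Omega'\ne\Omega}G(\Omega,\Omega')D(\Omega')\le\tfrac12D(\Omega).\tag{S7}$$

**Clusters have bounded mean size.** Contract each disc to one susceptible vertex, which only enlarges clusters. A self-avoiding path now visits distinct discs $\Omega_1,\dots,\Omega_i$ and otherwise uses distinct treated trees. The parts between its first and last discs have total probability weight at most $\prod_lG(\Omega_l,\Omega_{l+1})$.

For a given first disc, (S7) bounds the sum of these products over all sequences by $2B^{k_1-k_0}$. The initial and final parts each contribute a factor of at most $1+R'/(1-\varrho)$. The choice of an exit tree in the last disc contributes at most the size of the largest disc. Paths that meet no disc contribute at most $1+R'/(1-\varrho)$. The expected cluster size is therefore bounded uniformly in the starting tree. Replacing $\delta$ by $\delta/4$ proves (a). $\square$

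### 5.3 Nested grids: part (b)

We use a multiscale recursion of the kind in Gouéré (2008). Distances are now in the maximum norm, and $\Lambda(x,L)$ is the box of radius $L$ around $x$. Put $\gamma=\min\{1,(\alpha-4)/2\}$. By (S6), both $p$ and $G$ have mass at most $CL^{-2-2\gamma}$ beyond distance $L$.

**Construction.** Fix a large integer $L_0$. Choose scales $L_k$ for which each ratio $L_{k+1}/L_k$ is an integer in $[9,L_k^{\gamma/4}]$. Take the largest allowed ratio at every step except the last. We can thereby stop at a scale

$$L=L_{k^*}\in[\eta^{-1/3},9\eta^{-1/3}],\qquad k^*=O(\log\log(1/\eta)).$$

Let $S_k$ be the set of trees within $4L_{k-1}$ of a horizontal or vertical line through $L_k\mathbb Z^2$. Define $Z_0=\mathbb Z^2$ and $Z_k=S_1\cap\dots\cap S_k$. The zone is $Z_{k^*}$.

The set $Z_k$ has period $L_k$, and $S_{k+1}$ meets at most a fraction $18L_k/L_{k+1}$ of the blocks of side $L_k$. So the zone has density at most

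$$18^{k^*}L_0/L\le\eta^{1/3}(\log(1/\eta))^C.$$

**Crossings are rare.** Call a path *open* if consecutive trees are linked and all its trees, except possibly the last, are susceptible. For $x\in L_k\mathbb Z^2$, let $\mathcal C_k(x)$ be the event that an open path with links of length at most $L_k$ runs from $\Lambda(x,L_k)$ to the complement of $\Lambda(x,3L_k)$. This event depends only on $\Lambda(x,4L_k)$. Let $\pi_k$ be its probability when $Z_k$ is treated, which by periodicity does not depend on $x$.

We claim that $\pi_k\le L_k^{-\gamma}$. The tail bound on $G$ gives $\pi_0\le CL_0^{-2\gamma}$, so the claim holds for $k=0$.

Suppose that $\mathcal C_{k+1}(x)$ occurs, and stop the path at its first exit from $\Lambda(x,3L_{k+1})$. The probability that any link longer than $L_k$ touches this box is at most $CL_{k+1}^2L_k^{-2-2\gamma}$.

If there is no such link, the path crosses two parallel grid lines that are $L_{k+1}$ apart. Take the tree just before its first crossing of each line. The part of the path between these two trees witnesses $\mathcal C_k(x_1)$ and $\mathcal C_k(x_2)$, for points $x_1,x_2\in L_k\mathbb Z^2$ on the two lines. There are at most $C(L_{k+1}/L_k)^2$ choices for this pair.

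The boxes $\Lambda(x_i,4L_k)$ are disjoint. They lie in $S_{k+1}$, where $Z_{k+1}$ agrees with $Z_k$. Hence

$$\pi_{k+1}\le C\Big(\frac{L_{k+1}}{L_k}\Big)^2\pi_k^2+CL_{k+1}^2L_k^{-2-2\gamma}\le CL_k^{-3\gamma/2}\le L_{k+1}^{-\gamma}.$$

The last step uses $L_{k+1}\le L_k^{5/4}$ and the fact that $L_0$ is large. This proves the claim.

**Clusters have mean size $O(L^2)$.** Index the blocks $x+[0,L)^2$ by $x\in L\mathbb Z^2$. Let $\mathcal F(x,x')$ be the event that an open path starts in block $x$ and ends at its first exit from $\Lambda(x,3L)$, which lands in block $x'$.

If $|x-x'|\le6L$, this event requires either $\mathcal C_{k^*}(x)$ or a link longer than $L$ touching $\Lambda(x,3L)$. Otherwise it requires such a link ending in block $x'$. So

$$\sum_{x'}\Pr\big(\mathcal F(x,x')\big)\le C\big(L^{-\gamma}+L^{-2\gamma}\big)\le\tfrac12.$$

Any self-avoiding path in a cluster splits into segments that witness $\mathcal F(x_0,x_1),\dots,\mathcal F(x_{i-1},x_i)$ on disjoint variables, followed by a remainder inside $\Lambda(x_i,3L)$. By the BK inequality, the expected cluster size is at most $\sum_{i\ge0}2^{-i}(6L+1)^2$. Conditioning on susceptibility multiplies this by at most $1/(1-\epsilon)$. Thus $h_x\le C\eta L^2\le C\eta^{1/3}$. $\square$

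### 5.4 Lower bound: part (c)

Return to the original scale, and consider the forest with no treatment. For large $A$, Lemma 1(i) gives $E|K(Q)|\ge z_0|Q|/2$. By Lemma 1(ii) with $\delta=z_0/3$, each square is large with probability tending to 1 as $M\to\infty$. Fix $M$ so large that the event in Lemma 2(ii) has probability at least $1/2$ for all $m\ge2$.

The loss of a policy is an average over treated sets, so we may take the treated set to be deterministic. Put $m=\lceil\eta^{-1/3}\rceil$, and divide the landscape into $m\times m$ arrays of squares.

If an array contains at least $m/4$ treated trees, it incurs a cost of at least $cm/4$.

Otherwise, couple the forest with the untreated one by using the same links. With probability at least $1/2$, at least $m/4$ disjoint left–right chains and one top–bottom chain avoid every square that contains a treated tree. Their union is connected, so it yields a cluster of at least $m^2/4$ trees. For small $\eta$, this cluster contains a mark with probability at least $\eta m^2/8$. The expected number of deaths in the array is then at least $\eta m^4/64\ge m/64$.

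Each array has $A^2M^2m^2$ trees and a total loss of at least $m\min\{c/4,\Delta/64\}$. Hence $\ell\ge\eta^{1/3}/C$. $\square$
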